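# Skorokhod embedding and the inverse problem for harmonic measure distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The harmonic measure distribution function of a planar domain records how far from its starting point Brownian motion leaves the domain. The question of which functions arise in this way goes back to Walden and Ward. We answer it. For simply connected domains the answer is an explicit integral inequality, and a realising domain is given by an explicit conformal map. For arbitrary planar domains it is a family of inequalities of Beurling type. In dimension at least three the only condition is that the function vanish near zero.

The proofs use the transport approach to Skorokhod embedding of Beiglböck, Cox and Huesmann. We optimise over all embeddings of the given radial law, and a stop-go argument shows that the optimiser stops on a circularly symmetric barrier.

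## 1. Introduction

Let $B$ be a planar Brownian motion started at $0$. Let $\Omega\ni0$ be a domain with non-polar complement and exit time $\tau_\Omega$. The *harmonic measure distribution function*, or *$h$-function*, of $\Omega$ is
$$h_\Omega(r)=\mathbb P(|B_{\tau_\Omega}|\le r).$$
Walden and Ward [WW96] introduced it, prompted by questions of Stephenson about a closely related function [BH89, Problem 6.116]. The basic inverse problem of the subject (see the survey [SW16]) is the following.

> Given a distribution function $h$ on $(0,\infty)$, decide whether $h=h_\Omega$ for some domain $\Omega$, and whether $\Omega$ can be chosen simply connected.

Necessary conditions and sufficient conditions are known, but to our knowledge no characterisation has been given in either case. We show in Theorem 2.8 that $h$ comes from a simply connected domain if and only if
$$\int_0^\infty\log\left|\frac{\sin\frac\pi2(p+h(r))}{\sin\frac\pi2(p-h(r))}\right|\frac{dr}{r}\le\pi^2p\qquad\text{for all }p\in(0,1).\tag{1.1}$$
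Theorem 2.7 treats arbitrary planar domains, and Theorem 2.5 treats higher dimensions.

### A transport approach to the inverse problem

Beiglböck, Cox and Huesmann [BCH17, BCH20] construct Skorokhod embeddings by optimising over all randomised stopping rules with given marginals. An optimiser cannot be improved by handing the future of a running particle to a stopped one. This *monotonicity principle* forces the optimiser to be the hitting time of a barrier.

In our problem only the law of $|B_\tau|$ is prescribed, so futures can be exchanged between different points of the same circle. We exchange them by a reflection. As in the multi-colour swaps of [BCH20], the particles return to their original rules at the first opportunity, which here is the moment they meet on the mirror. The resulting barrier is a union of arcs centred on the negative axis. The optimiser can fail to be an exit time only on that axis, and we determine exactly when it does.

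The theorems of [BCH17, BCH20] exchange paths that end at the same point, so we prove the version we need from the beginning.

### Related Work

- **Harmonic measure distributions.** If $\Omega$ is simply connected and $a=\operatorname{dist}(0,\partial\Omega)$, Beurling's projection theorem gives
$$h_\Omega(r)\ge1-\tfrac4\pi\arctan\sqrt{a/r},\qquad r\ge a.\tag{1.2}$$
The behaviour near $r=a$ was studied in [WW01, BS03]. Snipes and Ward [SW05, SW08] realised all step functions with finitely many steps, using discs with concentric arcs removed, and studied limits of such domains. The closest earlier result is due to Barton and Ward [BW14]. They gave sufficient conditions for realisation by a bounded simply connected domain, and proved uniqueness within a class of symmetric domains.

- **Conformal Skorokhod embedding.** Gross [Gr19] prescribed the law of $\operatorname{Re}B_{\tau_\Omega}$ by using a quantile function as the boundary real part of a conformal map; see also [BM20]. Our map (2.6) is the multiplicative analogue of his. Markowsky and McDonald have also connected Gross's construction with $h$-functions, working with stopping times that need not be exit times. Unlike Gross's map, (2.6) need not be univalent. Our main point is that when it is not, no simply connected domain solves the problem.

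- **Barriers and symmetrisation.** Our barrier is an analogue of Root's [Ro69], and its uniqueness is an analogue of Loynes' theorem [Lo70]. The reflections are those used in polarisation. We compare embeddings by means of Baernstein's star function [Ba74]. Conformal maps onto circularly symmetric domains were studied by Jenkins [Je55].

### 1.1. Outline of the Paper

Section 2 states the existence theorem and the monotonicity principle, and derives the solution of the inverse problem from them. Section 3 contains the preliminary lemmas and the existence proof. Section 4 constructs the swaps, and Section 5 proves the monotonicity principle.

### 1.2. Frequently used notation

- We work in $\mathbb R^d$, $d\ge2$, with $\mathbb R^2=\mathbb C$. The first coordinate of $z$ is $z_1$.
- For $d=2$ we put $K(z)=\log|z|$ and $\ell(r)=\log(2+r)$. For $d\ge3$ we put $K(z)=-|z|^{2-d}$ and $\ell=1$.
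- $\mu$ is a probability measure on $(0,\infty)$ with distribution function $h$, and $a=\inf\operatorname{supp}\mu$. We call $\mu$ *admissible* if $a>0$ and $\int\ell\,d\mu<\infty$.
- $E=\{-re_1:r\in\operatorname{supp}\mu\}$.
- $A(z)=\{w:|w|=|z|,\ w_1\le z_1\}$. This closed arc or cap is a single point exactly when $z$ lies on the negative $e_1$-axis.
- A domain $\Omega$ always contains $0$ and has non-polar complement. Its harmonic measure at $0$ is $\omega_\Omega$. Its Green function $g_\Omega$ has pole $-K$ at $0$ and is extended by zero.
- A planar domain is *circularly symmetric* if it meets each circle $|z|=r$ in the empty set, the whole circle, or an open arc with midpoint $r$.
- "q.e." means outside a polar set.

We use standard potential theory as in [Do84, Ra95], in particular the *extended maximum principle*. It says that a subharmonic function on a domain with non-polar complement is nonpositive if it is bounded above and has nonpositive upper limit at q.e. finite boundary point. For unbounded domains in dimension $d\ge3$, the same condition is required at infinity.

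## 2. Main Results

### 2.1. Existence and Monotonicity Principle

Let $\mu$ be admissible. Let $\mathsf N(\mu)$ be the set of probability measures on $\mathbb R^d$ whose image under $z\mapsto|z|$ is $\mu$. For $\nu\in\mathsf N(\mu)$ put
$$G_\nu(z)=\int K(z-\zeta)\,\nu(d\zeta)-K(z),\qquad z\ne0.$$
This function is subharmonic off $0$, and harmonic off $\{0\}\cup\operatorname{supp}\nu$. The set of *embeddings* of $\mu$ is
$$\mathsf{Emb}(\mu)=\{\nu\in\mathsf N(\mu):G_\nu\ge0\}.$$
One should think of $\nu$ as the law of $B_\tau$ for a randomised stopping time $\tau$, and of $G_\nu$ as a multiple of the occupation density before $\tau$. The proofs use only the analytic definition.

We have $G_\nu(z)\le\int\log(1+r/|z|)\,\mu(dr)$ if $d=2$, and $G_\nu(z)\le|z|^{2-d}$ if $d\ge3$. So for $\nu\in\mathsf{Emb}(\mu)$, the function $G_\nu$ is bounded outside each neighbourhood of $0$ and tends to zero at infinity.

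We reward time spent far to the right, and consider
$$\sup_{\nu\in\mathsf{Emb}(\mu)}J(\nu),\qquad J(\nu)=\int G_\nu(z)\,z_1e^{-|z|}\,dz.\tag{Opt}$$

**Theorem 2.1.** *For every admissible $\mu$, problem* (Opt) *has a maximiser.*

**Definition 2.2.** The set of *stop-go pairs* is
$$\mathsf{SG}=\{(w,z):|w|=|z|,\ w_1<z_1\}.$$
An embedding $\nu$ is *monotone* if
$$\mathsf{SG}\cap\big(\{G_\nu>0\}\times\operatorname{supp}\nu\big)=\emptyset .$$

In words, no particle runs to the left of a stopped particle on the same sphere.

**Theorem 2.3 (Monotonicity principle).** *Every maximiser of* (Opt) *is monotone.*

These theorems are proved in Sections 3 and 5.

### 2.2. Domains with prescribed distribution

#### 2.2.1. Barriers, and dimension at least three

The *barrier* of a monotone embedding $\nu$ is
$$\mathcal R=\bigcup_{z\in\operatorname{supp}\nu}A(z).$$
It is closed, contains $\operatorname{supp}\nu$, and meets the negative axis exactly in $E$. If $z\in\operatorname{supp}\nu$ and $A(z)$ is not a point, then $G_\nu$ vanishes almost everywhere on $A(z)$. By Lemma 3.1(ii) it vanishes on all of $A(z)$. Hence
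$$G_\nu=0\quad\text{on }\mathcal R\setminus E.\tag{2.1}$$

**Lemma 2.4.** *Let $\nu\in\mathsf{Emb}(\mu)$. Let $L\supseteq\operatorname{supp}\nu$ be closed, with $0\notin L$ and $G_\nu=0$ q.e. on $L$. Let $\Omega$ be the component of $\mathbb R^d\setminus L$ containing $0$. Then $g_\Omega=G_\nu$ almost everywhere, and $\omega_\Omega=\nu$.*

*Proof.* The set $L$ is non-polar, since it carries a probability measure with locally bounded potential. As $G_\nu$ is nonnegative and upper semicontinuous, it has limit zero at q.e. point of $L$.

Thus $G_\nu-g_\Omega$ extends to a bounded harmonic function on $\Omega$ with boundary limit zero q.e., and also at infinity if $d\ge3$. It vanishes by the extended maximum principle. For the same reason $G_\nu$ vanishes on the other components of $\mathbb R^d\setminus L$. So $G_\nu=g_\Omega$ almost everywhere, and taking Laplacians gives $\nu=\omega_\Omega$. ∎

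**Theorem 2.5.** *Let $d\ge3$. A probability measure $\mu$ on $(0,\infty)$ is the law of $|B_{\tau_\Omega}|$ for some domain $\Omega\subseteq\mathbb R^d$ if and only if $a>0$.*

*Proof.* Necessity holds because $\Omega$ contains a ball around $0$. If $a>0$, Theorems 2.1 and 2.3 give a monotone embedding. Lines are polar, so by (2.1) we may apply Lemma 2.4 with $L=\mathcal R$. ∎

#### 2.2.2. The planar barrier embedding

For the rest of Section 2 let $d=2$. For every $\nu\in\mathsf N(\mu)$, the mean of $G_\nu$ over $|z|=r$ is
$$N(r)=\int\log^+(\rho/r)\,\mu(d\rho).\tag{2.2}$$

We use the following theorem of Baernstein [Ba74]. If $F$ is subharmonic in $\mathbb C\setminus\{0\}$, then
$$F^\star(re^{i\theta})=\sup\Big\{\int_IF(re^{it})\,dt:\ I\subseteq[-\pi,\pi]\text{ measurable},\ |I|=2\theta\Big\}$$
is continuous for $r>0$, $0\le\theta\le\pi$, and subharmonic in the open upper half-plane.

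The next result shows that a monotone embedding is optimal on all circles simultaneously.

**Proposition 2.6.** *Let $\mu$ be admissible. It has exactly one monotone embedding $\nu$. Write $G^\mu=G_\nu$. On each circle around $0$, the function $G^\mu$ agrees almost everywhere with a nonincreasing function of $|\arg z|$.*

*Moreover, let $\nu'\in\mathsf N(\mu)$ and $c\ge0$ be such that $F=G_{\nu'}+c\ge0$. Then*
$$G^\mu(-r)\le\inf_{|z|=r}F(z)\qquad\text{for all }r>0.\tag{2.3}$$

*Proof.* Theorems 2.1 and 2.3 give existence. Let $\nu$ be any monotone embedding, and put
$$G=G_\nu,\qquad T(re^{i\theta})=\int_{-\theta}^{\theta}G(re^{it})\,dt .$$
The function $T$ is continuous by Lemma 3.1(i). We claim that
$$F^\star-2\pi c\le T.\tag{2.4}$$

Let $V$ be the open set of points $re^{i\theta}$, $0<\theta<\pi$, for which the arc $\{re^{it}:|t|\le\theta\}$ misses $\operatorname{supp}\nu$. If $\theta=0$, then (2.4) is trivial. If $\theta>0$ and $re^{i\theta}\notin V$, then either $\theta=\pi$ or, by monotonicity, $G$ vanishes on the complementary arc. In both cases $T=2\pi N(r)$. Since $F\ge0$ gives $F^\star\le2\pi(N(r)+c)$, (2.4) holds off $V$.

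On $V$ we may differentiate under the integral. With $x=\log r$, harmonicity of $G$ gives
$$T_{xx}=-\int_{-\theta}^\theta G_{tt}\,dt=-T_{\theta\theta}.$$
So $F^\star-2\pi c-T$ is subharmonic on $V$. For $r\ge a/2$ it is at most $2\pi N(a/2)$. For $r\le a/2$ it is bounded, because $F+\log|z|$ and $G+\log|z|$ are bounded there. The extended maximum principle on each component of $V$ proves (2.4).

Taking $F=G$ gives $G^\star=T$. Thus on every circle the centred arcs maximise the integral of $G$ among sets of the same length. This is the asserted monotonicity in $|\arg z|$. It also shows that $T$ determines $G$ almost everywhere.

If $\nu'$ is a second monotone embedding with arc integrals $T'$, then (2.4) gives $T'\le T$, and by symmetry $T\le T'$. Hence $G_{\nu'}=G_\nu$ almost everywhere and $\nu'=\nu$.

Finally, passing to complements in (2.4) gives
$$\int_{\theta<|t|\le\pi}G(re^{it})\,dt\le\int_IF(re^{it})\,dt\qquad\text{whenever }|I|=2(\pi-\theta).$$
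Let $I$ correspond to an arc centred at a given point $z$ of the circle. Divide by $|I|$ and let $\theta\uparrow\pi$. Lemma 3.1(ii) yields (2.3). ∎

#### 2.2.3. Arbitrary planar domains

Suppose that $h=h_\Omega$. By Lemma 3.2, $\mu$ is admissible and there is a constant $c_\Omega\ge0$ such that
$$F_\Omega:=G_{\omega_\Omega}+c_\Omega$$
is nonnegative, equals $g_\Omega$ in $\Omega$, and vanishes q.e. outside $\Omega$. We call $\Omega$ *normalised* if $c_\Omega=0$. Bounded domains and simply connected domains are normalised.

**Theorem 2.7.** *For a probability measure $\mu$ on $(0,\infty)$ the following are equivalent.*

1. *$h$ is the $h$-function of a planar domain.*
2. *$h$ is the $h$-function of a normalised circularly symmetric domain.*
3. *$\mu$ is admissible, and*
$$u(0)\le\int\max_{|z|=r}u(z)\,\mu(dr)\tag{2.5}$$
*for every continuous $u:\mathbb C\to\mathbb R$ that is subharmonic off $E$ and satisfies $|u(z)|=O(\ell(|z|))$.*
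4. *$\mu$ is admissible, and $G^\mu=0$ q.e. on $E$.*

*The domain in (2) is unique up to a polar set.*

*Proof.* Clearly (2) implies (1).

(1)⇒(4). For $r\in\operatorname{supp}\mu$, the circle $|z|=r$ meets $\partial\Omega$. The function $F_\Omega$ vanishes on $\partial\Omega$ outside a polar set. The contraction $z\mapsto-|z|$ maps polar sets to polar sets. So (4) follows from (2.3) with $F=F_\Omega$.

(4)⇒(2). By (2.1), Lemma 2.4 applies with $L=\mathcal R$, and the resulting domain is normalised. Each circle around $0$ meets $\mathbb C\setminus\mathcal R$ in the empty set, the whole circle, or a centred open arc. These sets are connected, so the domain is circularly symmetric.

(2)⇒(3). Circular symmetry gives $\Omega\cap E=\emptyset$. Let $\tau=\tau_\Omega$, and let $\tau_R$ be the exit time of the disc of radius $R>a$. Then
$$u(0)\le\mathbb E\,u(B_{\tau\wedge\tau_R}).$$
The component of $\Omega\cap\{|z|<R\}$ containing $0$ is normalised, and its Green function is at most $g_\Omega$. Comparing the means of the two Green functions over $|z|=a$ by (2.2), we get
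$$\mathbb E\log(|B_{\tau\wedge\tau_R}|/a)\le\mathbb E\log(|B_\tau|/a).$$
Hence, as $R\to\infty$,
$$\log(R/a)\,\mathbb P(\tau_R<\tau)\le\mathbb E[\log(|B_\tau|/a);\ \tau_R<\tau]\longrightarrow0 .$$
The growth bound on $u$ now gives $u(0)\le\mathbb E\,u(B_\tau)$, which implies (2.5).

(3)⇒(4). Let $\mathcal U$ be the convex cone of functions in (3). For $u\in\mathcal U$, the functional $\lambda_u(\nu)=\int u\,d\nu-u(0)$ is continuous on the compact convex set $\mathsf N(\mu)$; see Section 3.2. Choosing measurably a maximum point of $u$ on each circle, we see from (2.5) that $\max\lambda_u\ge0$.

For $u_1,\dots,u_n\in\mathcal U$, the image of $\mathsf N(\mu)$ under $(\lambda_{u_1},\dots,\lambda_{u_n})$ meets $[0,\infty)^n$. Otherwise, separation would give a nonnegative combination $u$ of the $u_i$ with $\max\lambda_u<0$. By compactness there is a single $\nu'$ with $\lambda_u(\nu')\ge0$ for all $u\in\mathcal U$.

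Let $\sigma$ be a finite measure with compact support in $\mathbb C\setminus\{0\}$ and continuous potential $u=K*\sigma$. Then $u\in\mathcal U$ and
$$\int G_{\nu'}\,d\sigma=\lambda_u(\nu')\ge0.$$
Taking for $\sigma$ the area measure on small discs shows that $G_{\nu'}\ge0$. If $\sigma$ is supported in $E$, then also $-u\in\mathcal U$, so $G_{\nu'}=0$ $\sigma$-almost everywhere. Every non-polar Borel subset of $E$ carries a nonzero measure of this kind. Therefore $G_{\nu'}=0$ q.e. on $E$, and (2.3) gives (4).

*Uniqueness.* Let $\Omega$ be as in (2), and let $z\in\operatorname{supp}\omega_\Omega$ lie off the negative axis. Then $A(z)$ misses $\Omega$. So $G_{\omega_\Omega}$ vanishes q.e. on $A(z)$, and hence everywhere on it by Lemma 3.1(ii). Thus $\omega_\Omega$ is the monotone embedding, and $\Omega$ differs from $\{G^\mu>0\}$ by a polar set. ∎

Normalisation is needed for uniqueness: the unit disc has the same $h$-function as the complement of a closed arc of the unit circle.

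#### 2.2.4. Simply connected domains

Let $h^{-1}$ be the quantile function of $\mu$, and put $\varphi(t)=\log h^{-1}(1-|t|/\pi)$ for $0<|t|<\pi$. When $\varphi$ is integrable, define on the unit disc $\mathbb D$
$$f_h(z)=z\exp\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{it}+z}{e^{it}-z}\,\varphi(t)\,dt\Big).\tag{2.6}$$

**Theorem 2.8.** *For a probability measure $\mu$ on $(0,\infty)$ the following are equivalent.*

1. *$h$ is the $h$-function of a simply connected domain.*
2. *$h$ is the $h$-function of a planar domain, and $\operatorname{supp}\mu$ is connected.*
3. *$h$ satisfies* (1.1).

*In this case $f_h$ is univalent, and $f_h(\mathbb D)$ is the only circularly symmetric simply connected domain with $h$-function $h$.*

*Proof.* **Step 1: the integral in (1.1) is a conjugate function.** Put $s(r)=\pi(1-h(r))$. For $0<t<\pi$ and $0\le s\le\pi$ let
$$k(t,s)=\log\left|\frac{\sin\frac12(t+s)}{\sin\frac12(t-s)}\right|\in[0,\infty],\qquad W(t)=\frac1\pi\int_0^\infty k(t,s(r))\,\frac{dr}r .$$
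With $t=\pi(1-p)$, condition (1.1) reads
$$t+W(t)\le\pi\qquad\text{for all }t\in(0,\pi).\tag{2.7}$$
By Fatou's lemma $W$ is lower semicontinuous. So (2.7) holds as soon as it holds almost everywhere.

The Fourier series of $k(\cdot,s)$ is $2\sum_{n\ge1}n^{-1}\sin nt\,\sin ns$. By Tonelli's theorem,
$$\int_0^\pi W(t)\sin t\,dt=\int_0^\infty\sin(\pi h(r))\,\frac{dr}r .$$
This is finite exactly when $\int|\log r|\,d\mu<\infty$, that is, when $\varphi$ is integrable.

Suppose that it is finite. For almost every $t$ we have
$$\varphi(t)=\int_0^\infty\big(\mathbf 1_{|t|<s(r)}-\mathbf 1_{r<1}\big)\frac{dr}r.$$
Since $|\sin nt|\le n\sin t$ on $(0,\pi)$, Fubini's theorem gives, for $n\ge1$,
$$\int_0^\pi W(t)\sin nt\,dt=\frac1n\int_0^\infty\sin(ns(r))\,\frac{dr}r=\int_0^\pi\varphi(t)\cos nt\,dt.\tag{2.8}$$

**Step 2: each of (1) and (2) gives a symmetric simply connected solution.** In both cases $G^\mu=0$ q.e. on $(-\infty,-a]$.

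In case (1), every circle of radius $r\ge a$ meets the complement of the domain, and $F_\Omega$ vanishes on that complement by Lemma 3.2. So (2.3) applies.

In case (2), Theorem 2.7 gives $G^\mu=0$ q.e. on $E$. If $b=\sup\operatorname{supp}\mu$ is finite, then $N(r)=0$ for $r\ge b$, so $G^\mu$ also vanishes on $|z|>b$.

Apply Lemma 2.4 with $L=\mathcal R\cup(-\infty,-a]$. This set is closed, connected and unbounded. We obtain a circularly symmetric simply connected domain $\Omega^\sharp$ with $h$-function $h$ and Green function $G^\mu$.

**Step 3: necessity of (1.1).** Let $f:\mathbb D\to\Omega^\sharp$ be the conformal map with $f(0)=0$ and $f'(0)>0$. It is real on the real axis and maps the upper half-disc $\mathbb D^+$ into the upper half-plane. Write $f(z)=ze^{\Phi(z)}$ with $\Phi(0)$ real. Then
$$0<t+\operatorname{Im}\Phi(\rho e^{it})<\pi\qquad(0<\rho<1,\ 0<t<\pi).\tag{2.9}$$
In particular $\operatorname{Im}\Phi$ is bounded, so $\Phi$ lies in the Hardy space $H^2$.

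On $\Omega^\sharp$ we have $G^\mu=-\log|f^{-1}|$. The angular derivative of this function at $f(z)$ is $\operatorname{Im}\big(f(z)/(zf'(z))\big)$. By Proposition 2.6 it is nonpositive for $z\in\mathbb D^+$. Hence
$$\partial_t\operatorname{Re}\Phi(\rho e^{it})=-\operatorname{Im}\frac{zf'(z)}{f(z)}\le0,\qquad z=\rho e^{it}\in\mathbb D^+.$$
The boundary function of $\operatorname{Re}\Phi$ is therefore even and nonincreasing in $|t|$. By conformal invariance it has the law of $\log|B_{\tau_{\Omega^\sharp}}|$. So it equals $\varphi$ almost everywhere, and $f=f_h$.

Let $\psi$ be the boundary function of $\operatorname{Im}\Phi$. It is conjugate to $\varphi$, so (2.8) gives $\int_0^\pi(W-\psi)\sin nt\,dt=0$ for all $n\ge1$. Thus the integrable function $(W-\psi)\sin t$ is orthogonal to all polynomials in $\cos t$, and $W=\psi$ almost everywhere. Letting $\rho\uparrow1$ in (2.9) proves (2.7).

**Step 4: sufficiency of (1.1).** Assume (2.7). Then $W$ is bounded, so $\varphi$ is integrable by Step 1. Let $\Phi$ be the exponent in (2.6). By (2.8), $\operatorname{Im}\Phi$ is the Poisson integral of the odd extension of $W$.

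The function $\arg z+\operatorname{Im}\Phi(z)$ is bounded and harmonic in $\mathbb D^+$. Its boundary values are $0$ and $\pi$ on the two halves of the diameter, and they lie in $[0,\pi]$ almost everywhere on the semicircle. So it takes values in $(0,\pi)$. In particular $f_h$ maps $\mathbb D^+$ into the upper half-plane.

The Poisson integral of the symmetric nonincreasing function $\varphi$ is symmetric nonincreasing on each circle. Hence $\operatorname{Im}(z\Phi'(z))\ge0$ in $\mathbb D^+$. If $\Phi$ is constant, then $f_h$ is linear and so univalent. Otherwise the inequality is strict, and the map
$$\zeta\mapsto\zeta+\Phi(e^\zeta)$$
has a derivative with positive imaginary part on the convex half-strip $\{\operatorname{Re}\zeta<0,\ 0<\operatorname{Im}\zeta<\pi\}$. Integrating the derivative along segments shows that this map is injective. Its values have imaginary part in $(0,\pi)$, so $f_h$ is injective on $\mathbb D^+$.

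By symmetry, $f_h$ takes each non-real value at most once in $\mathbb D$. Being an open map, it is then univalent. Its boundary modulus is $e^\varphi$, so $f_h(\mathbb D)$ has $h$-function $h$. This proves (1).

A gap in $\operatorname{supp}\mu$ would make $h$ equal to some $p\in(0,1)$ on an interval, and the integral in (1.1) would be infinite. So (2) holds too.

Finally, a simply connected domain is normalised and equals $\{F_\Omega>0\}\cup\{0\}$. If it is circularly symmetric with $h$-function $h$, then $F_\Omega=G^\mu$ by the last paragraph of the proof of Theorem 2.7. This gives uniqueness. ∎

#### 2.2.5. Further consequences

Applying Theorem 2.8 to the image of a univalent function gives a rearrangement theorem.

**Corollary 2.9.** *Let $f$ be univalent in $\mathbb D$ with $f(0)=0$. Then the symmetric nonincreasing rearrangement of $|f(e^{it})|$ is the boundary modulus of a univalent function vanishing at $0$.*

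The criteria also give conditions that are easy to check.

**Corollary 2.10.**

1. *Every admissible $\mu$ with polar support is realised by a planar domain.*
2. *If $a>0$ and $\sqrt r\cos(\pi h(r)/2)$ is nonincreasing on $[a,\infty)$, then $h$ is realised by a simply connected domain.*
3. *The $h$-function of a simply connected domain satisfies the sharp inequality*
$$\int_a^\infty\cot\frac{\pi h(r)}2\,\frac{dr}r\le\pi .$$

*Proof.* (1) Condition (4) of Theorem 2.7 holds trivially.

(2) The slit plane $\mathbb C\setminus(-\infty,-1]$ is the image of $\mathbb D$ under $4z/(1-z)^2$. Its $h$-function is $h_0(r)=\frac2\pi\arccos r^{-1/2}$ for $r\ge1$. For $0<p<q<1$, the hypothesis gives
$$\int_{\{p\le h\le q\}}\frac{dr}r\le2\log\frac{\cos(\pi p/2)}{\cos(\pi q/2)}=\int_{\{p\le h_0\le q\}}\frac{dr}r .$$
The kernel in (1.1) is nonnegative and vanishes where $h\in\{0,1\}$. So (1.1) passes from $h_0$ to $h$.

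(3) Divide (1.1) by $p$, let $p\downarrow0$, and apply Fatou's lemma. Equality holds for $h_0$. ∎

Part (1) contains the existence of domains for step functions [SW05]. For the right-hand side of (1.2), the integral in part (3) diverges. By Theorem 2.8, Beurling's lower bound is therefore not itself the $h$-function of any planar domain.

## 3. Embeddings and their Potentials

### 3.1. Averages and Green functions

**Lemma 3.1.** *Let $d\ge2$, let $\mu$ be admissible, and let $\nu\in\mathsf N(\mu)$ be such that $G_\nu$ is finite off $0$.*

*(i) The integral of $G_\nu(r\xi)$ over $\{\xi\in S^{d-1}:\xi_1\le t\}$ is continuous in $(r,t)\in(0,\infty)\times[-1,1]$.*

*(ii) Let $A$ be a closed cap, not a single point, on a sphere around $0$, and let $z\in A$. Then the surface mean of $G_\nu$ over $A_\rho=\{w\in A:|w-z|\le\rho\}$ tends to $G_\nu(z)$ as $\rho\downarrow0$.*

*Proof.* (i) The singularity of $K$ is uniformly integrable over spheres with radii in a compact subset of $(0,\infty)$. So $\int_{\{\xi_1\le t\}}K(r\xi-\zeta)\,d\xi$ is jointly continuous in $(r,t,\zeta)$. It is $O(\ell(|\zeta|))$, locally uniformly in $r$. Now apply dominated convergence.

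(ii) Let $m_\rho(\zeta)$ be the mean of $K(\cdot-\zeta)$ over $A_\rho$. It tends to $K(z-\zeta)$ for $\zeta\ne z$. We claim that
$$m_\rho(\zeta)\ge K(\delta(z-\zeta))$$
for some $\delta>0$ independent of $\zeta$ and of small $\rho$.

If $|z-\zeta|\ge2\rho$, this follows from $|w-\zeta|\ge|z-\zeta|/2$ on $A_\rho$. If $|z-\zeta|<2\rho$, we use that $A_\rho$ has surface measure comparable to $\rho^{d-1}$. This gives $m_\rho\ge\log\rho-C$ for $d=2$, and $m_\rho\ge-C\rho^{2-d}$ for $d\ge3$. The claim follows.

The lower bound is $\nu$-integrable because $G_\nu(z)$ is finite. By Fatou's lemma, the lower limit of the means is at least $G_\nu(z)$. Upper semicontinuity gives the reverse inequality. ∎

**Lemma 3.2.** *Let $\Omega$ be a planar domain, and let $\mu$ be the law of $|B_{\tau_\Omega}|$. Then $\mu$ is admissible. There is $c_\Omega\ge0$ such that $F_\Omega=G_{\omega_\Omega}+c_\Omega$ is nonnegative, equals $g_\Omega$ in $\Omega$, and vanishes q.e. outside $\Omega$.*

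*If $\Omega$ is bounded or simply connected, then $c_\Omega=0$. If it is simply connected, then $F_\Omega$ vanishes everywhere outside $\Omega$.*

*Proof.* Clearly $a>0$. Itô's formula gives $\Delta(g_\Omega+\log|\cdot|)=2\pi\omega_\Omega$ in the sense of distributions. So $g_\Omega$ agrees almost everywhere with a function $F$ for which $F+\log|\cdot|$ is subharmonic.

The function $F$ is the limit of its means over small discs. It is therefore nonnegative, bounded near infinity, and equal to $g_\Omega$ in $\Omega$. It vanishes outside $\Omega$, except possibly at irregular boundary points. These form a polar set, which is empty if $\Omega$ is simply connected.

By Jensen's formula, the mean of $F$ over $|z|=r$ has right derivative $-(1-h(r))$ with respect to $\log r$. Since the mean is nonnegative, $\int_1^\infty(1-h)\,dr/r<\infty$. So $\mu$ is admissible, and the mean equals $N(r)+c_\Omega$ for some $c_\Omega\ge0$.

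The difference $F-G_{\omega_\Omega}$ extends harmonically to $\mathbb C$. The means of its absolute value over large circles are bounded, so it is the constant $c_\Omega$. If $\Omega$ is bounded or simply connected, then $g_\Omega\to0$ at infinity, and so $c_\Omega=0$. ∎

### 3.2. Compactness and existence of optimisers

The set $\mathsf N(\mu)$ is convex, tight and weakly closed, hence weakly compact. The function $\ell(|\zeta|)$ is uniformly integrable over it, because the radial law is fixed. So $\nu\mapsto\int u\,d\nu$ is continuous on $\mathsf N(\mu)$ if $u$ is continuous and $|u|\le C\ell(|\cdot|)$. It is upper semicontinuous if $u$ is upper semicontinuous and $u\le C\ell(|\cdot|)$.

*Proof of Theorem 2.1.* The rotation invariant element of $\mathsf N(\mu)$ belongs to $\mathsf{Emb}(\mu)$, by the sub-mean value inequality for $K$. For each $z\ne0$, the map $\nu\mapsto G_\nu(z)$ is upper semicontinuous. So $\mathsf{Emb}(\mu)$ is nonempty and compact.

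By Fubini's theorem $J(\nu)=\int\gamma\,d\nu$, where
$$\gamma(\zeta)=\int\big(K(z-\zeta)-K(z)\big)z_1e^{-|z|}\,dz .$$
The function $\gamma$ is continuous and $O(\ell(|\zeta|))$. Hence $J$ is continuous and attains its maximum. ∎

## 4. Mirror Swaps

Fix a unit vector $n$ with $n_1>0$. Let $H=\{z:z\cdot n>0\}$, and let $z^*=z-2(z\cdot n)n$ be the reflection in $\partial H$. Then
$$|z^*|=|z|,\qquad z_1^*<z_1\qquad(z\in H),$$
so $(z^*,z)$ is a stop-go pair. We write $\sigma^*$ for the reflection of a measure $\sigma$. The Green kernel of $H$ is $K(z-\zeta^*)-K(z-\zeta)$.

Suppose that particles stop at $z\in H$ while others run through $z^*$. We let some of the former continue and stop their mirror images, and we undo the exchange when a pair reaches $\partial H$. In the proof below, $S$ is the occupation density that this moves across the mirror.

**Proposition 4.1.** *Let $\nu\in\mathsf{Emb}(\mu)$, and suppose that $\nu(\{z\in H:G_\nu(z^*)>0\})>0$. Then there is $\nu'\in\mathsf{Emb}(\mu)$ with $J(\nu')>J(\nu)$.*

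*Proof.* Put $v(z)=G_\nu(z^*)$ on $H$. This function is nonnegative, locally bounded and subharmonic, with Riesz measure $\nu^*|_H$. Choose $\varepsilon>0$ and a compact set $C\subseteq H\cap\{v\ge2\varepsilon\}$ with $\nu(C)>0$.

Since $G_\nu$ is bounded near $C$, the Green potential of $\nu|_C$ in $H$ is bounded. Choose $\eta\in(0,1]$ so that the Green potential $P$ of $\lambda=\eta\,\nu|_C$ satisfies $P\le\varepsilon$.

The function $y=P-v$ is superharmonic on $H$. Let $Q$ be its smallest nonnegative superharmonic majorant. This exists: the lower semicontinuous regularisation of the infimum of all such majorants is superharmonic, and it still majorises $y$ because $y$ is lower semicontinuous.

Since $P$ is one such majorant, $Q\le P$. So $Q$ is the Green potential of a measure $\kappa$ on $H$. Put $S=P-Q$. Then
$$0\le S\le v.\tag{4.1}$$

**Step 1: $S$ is positive on a set of positive volume.** The set $O=\{v<\varepsilon\}$ is open in $H$. Let $P_O$ be the balayage of $P$ onto $O$. On $O$ we have $P_O=P\ge y$. Off $O$ we have $y\le0\le P_O$. Hence $Q\le P_O\le P$.

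The Riesz measure of $P_O$ is carried by the fine closure of $O$ [Do84, Part 1, Ch. XI]. That closure lies in $\{v\le\varepsilon\}$, because $v$ is finely continuous. The Riesz measure $\lambda\neq0$ of $P$ is carried by $\{v\ge2\varepsilon\}$. So $P_O\ne P$, and thus $Q\ne P$. Distinct superharmonic functions differ on a set of positive volume.

**Step 2: $\kappa\le\lambda+\nu^*|_H$.** The argument is that of Mokobodzki's lemma on reduced functions. Let $D$ be a ball with closure in $H$. Write $Q_D$ and $y_D$ for the Poisson integrals of $Q$ and $y$ in $D$, and put
$$Q'=Q_D+(y-y_D)\quad\text{in }D.$$
This function is superharmonic. We have $Q'\ge Q_D\ge0$ because $y\ge y_D$, and $Q'\ge y$ because $Q_D\ge y_D$.

By lower semicontinuity of $Q$, the lower limit of $Q_D$, and so of $Q'$, at each $\zeta\in\partial D$ is at least $Q(\zeta)$. Replacing $Q$ by $\min(Q,Q')$ inside $D$ therefore gives another nonnegative superharmonic majorant of $y$. Minimality yields $Q\le Q'$, that is,
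$$Q-y\le Q_D-y_D\quad\text{in }D.$$
So the locally bounded function $Q-y$ satisfies the sub-mean value inequality, and its distributional Laplacian is nonnegative. Its Riesz measure is $\lambda+\nu^*|_H-\kappa$, which proves the claim.

**Step 3: the competitor.** Put $\sigma=\kappa-\lambda$ and
$$\nu'=\nu+\sigma-\sigma^*.$$
This measure is nonnegative on $H$ because $\lambda\le\nu$. It is nonnegative on the opposite half-space by Step 2, and it agrees with $\nu$ on $\partial H$. Reflection preserves the modulus, so $\nu'\in\mathsf N(\mu)$.

By the formula for the Green kernel, $G_{\nu'}=G_\nu$ on $\partial H\setminus\{0\}$, while for $z\in H$
$$G_{\nu'}(z)=G_\nu(z)+S(z),\qquad G_{\nu'}(z^*)=v(z)-S(z).$$
Thus $\nu'\in\mathsf{Emb}(\mu)$ by (4.1). Finally, Step 1 gives
$$J(\nu')-J(\nu)=\int_HS(z)\,(z_1-z_1^*)\,e^{-|z|}\,dz>0.\qquad∎$$

## 5. The monotonicity principle

Proposition 4.1 excludes stop-go pairs up to null sets, one mirror at a time. It remains to pass to the pointwise statement.

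*Proof of Theorem 2.3.* Let $\nu$ be a maximiser. By Proposition 4.1 and Fubini's theorem, $\nu$-almost every $z$ has the following property:
$$G_\nu\big(z-2(z\cdot n)n\big)=0\quad\text{for almost every unit vector $n$ with }n_1>0,\ z\cdot n>0 .$$
For fixed $z$, the map $n\mapsto z-2(z\cdot n)n$ is a diffeomorphism from this set of unit vectors onto $\{w:|w|=|z|,\ w_1<z_1\}$. Its inverse is $w\mapsto(z-w)/|z-w|$. Hence the surface integral of $G_\nu$ over $A(z)$ vanishes for $\nu$-almost every $z$.

By Lemma 3.1(i) this integral is continuous in $z$, so it vanishes for every $z\in\operatorname{supp}\nu$.

Now let $(w,z)\in\mathsf{SG}$ with $z\in\operatorname{supp}\nu$. The cap $A(z)$ contains $w$ and is not a single point. The nonnegative function $G_\nu$ vanishes almost everywhere on it, so Lemma 3.1(ii) gives $G_\nu(w)=0$. Thus $\nu$ is monotone. ∎
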